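\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cE}{\mathcal E}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A proof of the existence of a thermodynamic transition in binary
mixtures of very soft spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three dimensional equimolar mixture with pair potential
$((\si_i+\si_j)/r)^n$. For every ratio of the radii other than one, and for
$n>3$ close enough to $3$, we prove that the free energy is singular at a
positive temperature. The stress order parameter proposed by Parisi for binary
glasses, averaged over the shape of the box, equals $0$ at high temperature and
$1$ on an interval of temperatures that extends down to zero. The low
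temperature phase is demixed. The pure $n=12$ potential used in simulations is
not covered.
\end{abstract}

\section{Introduction}

In a liquid the mean square of the anisotropic stress is fixed by the
instantaneous shear modulus \cite{ZM}. For inverse power potentials this
modulus is proportional to the energy, so a suitable ratio $W$ of the two
quantities equals one. Parisi \cite{P} proposed $q_A=1-1/W$ as an order
parameter for the binary soft sphere mixture of \cite{BHHP}, which has exponent
$n=12$ and ratio of radii $1.2$. He quenched systems of at most 66 particles,
extrapolated in time and found $q_A>0$ at low temperature. He read this as a
sign of a thermodynamic singularity, with the caveat that the data probably
describe a metastable state, and he compared the aging of the stress with the
theory of Cugliandolo and Kurchan \cite{CK}.

Later work has added larger simulations of aging \cite{BK}, approximate replica
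computations of the free energy and of the rigidity \cite{CMPV,YM}, and a
replica solution in infinite dimensions \cite{PUZ}. As far as we know, no
singularity of any kind has been proved for a three dimensional soft sphere
mixture, whatever the exponent and the radii.

Proofs of phase transitions in the continuum concern other interactions.
\begin{itemize}
\item In mixtures of Widom--Rowlinson type \cite{R71,BKL,GH} either a symmetry
exchanges the species or like particles do not interact. Our mixture has no
such symmetry, and its strongest repulsion acts between like particles.
\item Kac potentials give a transition in the limit of infinite range
\cite{LP}. At finite range this has been proved with four body forces
\cite{LMP} or with a potential tied to a fixed grid \cite{HJLP}. Other many
body interactions are treated in \cite{DR}.
\item The closest results to ours use slowly decaying attractions. Johansson
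\cite{J} proved phase separation in one dimension. The recent preprint
\cite{OAI} obtains a first order transition in three dimensions for a radial
potential made of a specially designed core and an infinite sequence of
attractive wells at widely separated scales.
\end{itemize}

Our purpose is to prove that the soft sphere mixture itself has a transition
when the spheres are soft enough. The potential is a single repulsive power, so
there is no attraction and no separation of scales. The ratio $1.2$ and the
composition of \cite{P} are included, and we also compute $q_A$. The mean field
instability behind the transition is familiar for soft particles \cite{LBH}.
The difficulty is to show that it survives on infinitely many length scales at
a fixed $n>3$. As in Dyson's work on long range ferromagnets \cite{D}, we show
that the losses of order on successive scales have a small sum. We obtain this
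by sorting blocks of particles according to their densities.

Section 2 contains the definitions and the theorem. Section 3 proves that there
is a transition, and section 4 deals with the order parameters. Section 5 lists
what is left open. The high temperature phase is treated in the appendix.

\section{The model}
\subsection{The Hamiltonian}

There are $N/2$ particles of radius $\si_1$ and $N/2$ of radius
$\si_2>\si_1>0$. The density is one. The box $\Lambda_\eps$ is periodic, with
sides $(e^{2\eps}L,e^{-\eps}L,e^{-\eps}L)$ and $L^3=N$. We set
\[
n=3+\de,\qquad v(x)=|x|^{-n},\qquad J_{ab}=(\si_a+\si_b)^n ,
\]
\begin{equation}
H=\frac12{\sum_{i,j,\xi}}'\,J_{a_ia_j}\,v(x_i-x_j+\xi).
\end{equation}
Here $\de>0$, $a_i$ is the species of particle $i$, $\xi$ runs over the periods
of the box, and the terms with $i=j$, $\xi=0$ are omitted. We write
$Z=(N/2)!^{-2}\int e^{-\beta H}$ and $F(\eps)=-T\log Z$, where $\beta=1/T$.
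Brackets denote the equilibrium average.

Let $f(T,\rho)$ be the infinite volume free energy per unit volume at partial
densities $\rho=(\rho_1,\rho_2)$. Our system sits at $\rho^0=(1/2,1/2)$. We use
the classical theory of the thermodynamic limit for stable and tempered
potentials \cite{F,R69,FL}, which applies to two species as it does to one. It
says that the free energy density $f_\ell$ of a cube of side $\ell$ with hard
walls converges to $f$, locally uniformly in $\rho\in[0,\infty)^2$; that $f$ is
continuous and convex in $\rho$; and that $F(\eps)/N\to f(T,\rho^0)$.

\subsection{The stress and the overlap}

The stress $A$ is obtained from $H$ by replacing $v(x)$ with
$v(x)(2x_1^2-x_2^2-x_3^2)/|x|^2$, where $x_1,x_2,x_3$ now denote Cartesian
components. A change of variables gives
\begin{equation}\label{DF}
dF/d\eps=-n\av{A}.
\end{equation}
We define
\begin{equation}
W_N(\eps)=\frac{5n}{4(n-3)}\,\frac{\beta\av{A^2}}{\av H}.
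\end{equation}
For $n=12$ and $\eps=0$ this is the equilibrium version of the ratio $W$ of
\cite{P}. We average it over a range of shapes:
\begin{equation}
\mathcal W_N=\frac1{2\eps_0}\int_{-\eps_0}^{\eps_0}W_N(\eps)\,d\eps,\qquad
q_A=\lim_{N\to\infty}\left(1-\frac1{\mathcal W_N}\right).
\end{equation}
We also consider the overlap of \cite{P}, taken between two independent
equilibrium configurations $x$ and $y$ in the cubic box:
\begin{equation}
Q=\frac1N\sum_{i,j,\xi}b(x_i-y_j+\xi),\qquad b(x)=\frac1{1+(|x|/0.3)^{12}}.
\end{equation}

\subsection{The mean field free energy}

The integral of $v$ over $|x|>1$ is $4\pi/\de$. This suggests that we put
$\tau=\de T$ and compare $\de f$ with
\begin{equation}
\phi_\tau(\rho)=\tau h(\rho)+2\pi\,\rho\cdot J^0\rho,\qquad
h(\rho)=\sum_a\rho_a(\log\rho_a-1),
\end{equation}
where $J^0_{ab}=(\si_a+\si_b)^3$. Since $(\si_1+\si_2)^2>4\si_1\si_2$, the
matrix $J^0$ has a negative eigenvalue, which we call $-j_0$.

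Let $\tau_*$ be the supremum of the $\tau$ for which $\phi_\tau$ lies strictly
above its convex envelope at $\rho^0$. Because $h$ is convex, this happens for
all $\tau\in[0,\tau_*)$. The Hessian of $\phi_\tau$ at $\rho^0$ is
$2\tau+4\pi J^0$, so $\tau_*\ge2\pi j_0>0$.

\begin{lemma}\label{MF}
Let $0\le\tau<\tau_*$. The plane that supports the convex envelope at $\rho^0$
touches $\phi_\tau$ at exactly two points $\rho^\pm$. If $e=\rho^+-\rho^-$,
then $\rho^0=\rho^-+\theta e$ with $0<\theta<1$. Moreover
\[
\kappa\equiv-e\cdot J^0e>0,\qquad e_1+e_2\ne0 .
\]
\end{lemma}

\begin{proof}
The contact points are the global minima of $\phi_\tau(\rho)-\mu\cdot\rho$ for
some $\mu$. The point $\rho^0$ lies in their convex hull and is not one of
them, so there are at least two. Write $B=4\pi J^0$.

For $\tau>0$ the minima are interior and satisfy
\begin{equation}\label{STAT}
\tau\log\rho_a+(B\rho)_a=\mu_a,\qquad a=1,2.
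\end{equation}
With $\rho_1=\exp t$, the first equation gives $\rho_2$ as a concave decreasing
function of $t$. Along this curve the derivative of the left side of the second
equation is
\[
\frac{\rho_1}{B_{12}}\left[B_{12}^2-\Big(B_{11}+\frac\tau{\rho_1}\Big)
\Big(B_{22}+\frac\tau{\rho_2}\Big)\right].
\]
The function $\log(B_{11}+\tau/\rho_1)$ is strictly convex in $t$. The function
$\log(B_{22}+\tau/\rho_2)$ is convex and decreasing in $\rho_2$, hence convex
in $t$. So the bracket has at most two zeros, and (\ref{STAT}) has at most
three solutions. On the curve, two minima are separated by a further solution.
There are therefore exactly two minima.

Subtracting the equations (\ref{STAT}) at the two points gives
$4\pi\kappa=\tau\sum_ae_a\log(\rho_a^+/\rho_a^-)>0$. If $e_1=-e_2$, the second
equation gives $\tau\log(\rho_2^+/\rho_2^-)=-(B_{22}-B_{12})e_2$. This is
impossible, since the two sides have opposite signs.

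For $\tau=0$ there is no interior minimum and at most one on each axis. Thus
$\rho^+=(x,0)$ and $\rho^-=(0,y)$. The two minimal values agree only if
$J^0_{11}x^2=J^0_{22}y^2$. Hence $x\ne y$ and
$\kappa=2xy\,(J^0_{12}-\sqrt{J^0_{11}J^0_{22}})>0$.
\end{proof}

\subsection{The results}

\begin{theorem}
Fix any two different radii.
\begin{itemize}
\item[(A)] For each $n>3$ there is a temperature $T_+$, which is $O(1/\de)$ for
$\de\to0$, such that the following holds for $T>T_+$. The function $f$ is real
analytic near $(T,\rho^0)$ and its Hessian in $\rho$ is positive definite.
Moreover $W_N(\eps)\to1$ uniformly for bounded $\eps$, so that $q_A=0$.
\item[(B)] For each $\tau_1\in(0,\tau_*)$ there are $\de_0,\eps_0>0$ such that
the following holds for $0<\de<\de_0$ and all $0<T\le\tau_1/\de$.
\begin{enumerate}
\item $f(T,\cdot)$ is affine on a segment that has $\rho^0$ in its interior.
The ends of the segment can be chosen to converge to $\rho^\pm$ when $\de\to0$
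and $\de T\to\tau$.
\item In the cubic box $\liminf_{N\to\infty}\mathrm{Var}\,Q>0$.
\item $\liminf_{N\to\infty}N^{-1+2\de/3}\,\mathcal W_N>0$, so that $q_A=1$.
\end{enumerate}
\item[(C)] For these values of $\de$ there is a temperature
$T_c\in[\tau_1/\de,T_+]$ such that the function $f(T,\rho)$ is not analytic at
$(T_c,\rho^0)$.
\end{itemize}
\end{theorem}

Statement (B1) means that phases of different composition coexist at the same
pressure and chemical potentials. It holds at fixed $n>3$, and not only in a
mean field limit.

\section{On the transition}
\subsection{General considerations}

We make the following conventions.
\begin{itemize}
\item We fix $\tau\in[0,\tau_*)$ and prove (B) for $(\de,\de T)$ in a
neighbourhood of $(0,\tau)$, with $\de\le1/20$. Finitely many such
neighbourhoods cover $\{0\}\times[0,\tau_1]$, so this is enough.
\item We fix $\eps$ such that $e^\eps$ is rational and
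\begin{equation}\label{EPS}
2\eps\,\theta(1-\theta)>\frac2{\pi^2}\sum_{j\ge1}\frac{\log j}{j^2}
\qquad(\text{the right side is less than }0.19).
\end{equation}
We also fix a positive integer $M$ for which $Me^{2\eps}$ and $Me^{-\eps}$ are
integers. For $\eps_0$ we take the largest $\eps$ used in the finite cover.
\item A large integer $m$ will appear below. The positive constants $c,C$ depend
only on the radii, $\tau$, $\eps$ and $M$. By $o(1)$ we mean a quantity whose
absolute value vanishes when we first take the upper limit $N\to\infty$ and then
let $(\de,\de T)\to(0,\tau)$, at fixed $m$.
\item Averages refer to the cubic box unless we say otherwise.
\end{itemize}

Write $L=M2^K\ell_0$ with $1\le\ell_0<2$, and put $\ell_k=2^k\ell_0$. For
$0\le k\le K$, both $\Lambda_0$ and $\Lambda_\eps$ are tiled by nested cubes of
side $\ell_k$, which we call $k$-cubes. Let $\Pi_k$ replace a function by its
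mean on each $k$-cube. For $k>K$ we let $\Pi_k$ be the mean over the whole box,
and for $k<0$ the identity. For $j\ge0$ we put $D_j=\Pi_j-\Pi_{j+1}$. These are
mutually orthogonal projections.

Let $u(x)\in\mathbb R^2$ be the pair of partial densities in the $0$-cube that
contains $x$. Put $u_k=\Pi_ku$, and let $\nu_k$ be the sum of the two
components of $u_k$. A bar denotes the mean over the box. For fields that depend
on the configuration we define
\[
\|g\|^2=\av{\,\ov{|g|^2}\,},\qquad (g,\tilde g)=\av{\,\ov{g\cdot J\tilde g}\,}.
\]
The second form is bounded with respect to the norm, but it is not positive. We
abbreviate
\[
a_j=\|D_ju\|^2,\qquad P_k=(u_k,u_k).
\]
By counting occupation numbers, the number of possible fields $u_k$ is at most
\begin{equation}\label{COUNT}
\exp\big(CN\ell_k^{-3}\log(2\ell_k)\big)\le\exp(CN/\ell_k).
\end{equation}

\begin{lemma}\label{AP}
In a box of any shape $\av H\le CN/\de$ for large $N$. In the cubic box, for
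$p\ge0$,
\[
\|u_p\|^4\le\av{\,\ov{\nu_p^3}\,}\le C\Big(1+\frac1{\de(p+1)}\Big)^2 .
\]
In particular $\|u\|^2\le C/\de$.
\end{lemma}

\begin{proof}
Let $U_i$ be the interaction of particle $i$ with the others, and fix the
others. The points at distance at least $1/4$ from all of them fill at least
half of the box, and the mean of $U_i$ over these points is at most $C/\de$.
Jensen's inequality gives $\int e^{-\beta U_i}dx_i\ge(N/2)e^{-\beta C/\de}$. So
$U_i>C/\de+s$ has probability at most $2e^{-\beta s}$. Since $T\le C/\de$, we
get $\av{U_i^2}\le C/\de^2$. This also bounds $\av H$.

Next, $v(x)\ge c\sum_{j\ge0}\ell_j^{-n}\mathbf 1\{|x|\le\sqrt3\,\ell_j\}$.
Hence $U_i\ge c\sum_{j=0}^p\nu_j(x_i)-C$ for $p\le\lceil1/\de\rceil$. Squaring
and averaging over $i$ we find
\[
\sum_{j,j'=0}^p\av{\,\ov{\nu_0\nu_j\nu_{j'}}\,}\le C/\de^2 .
\]
For $j\le j'\le p$, Jensen's inequality gives
$\ov{\nu_0\nu_j\nu_{j'}}=\ov{\nu_j^2\nu_{j'}}\ge\ov{\nu_{j'}^3}\ge\ov{\nu_p^3}$.
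This proves the bound on the third moment, which can only decrease for larger
$p$. The bound on $\|u_p\|$ follows from the Schwarz inequality and
$\ov{\nu_p}=1$.
\end{proof}

\subsection{The energy}

Let $\omega$ be a fixed smooth nonincreasing function, equal to $1$ on
$[0,1/2]$ and to $0$ on $[1,\infty)$. We split the potential into scales:
\[
v=\sum_{p\in\mathbb Z}v_p,\qquad
v_p(x)=v(x)\big[\omega(|x|/\ell_p)-\omega(2|x|/\ell_p)\big]\ge0 .
\]
The function $v_p$ vanishes outside $\ell_p/4\le|x|\le\ell_p$, and
$|\nabla v_p|\le C\ell_p^{-n-1}$. Its integral is $w_p=w(\de)\ell_p^{-\de}$,
where $w(\de)\to4\pi\log2$ as $\de\to0$. Let $S_p$ be the convolution of
periodic functions with $v_p/w_p$, and let $H_p$ be the part of $H$ due to
$v_p$.

Moving two points by a bounded distance changes $v_p$ by at most
$C\ell_p^{-n-1}$, and only if they are within $C\ell_p$ of each other. So for
$p\ge0$ we may spread each particle over its $0$-cube, with the error
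\begin{equation}\label{DISC}
\Big|\frac{\av{H_p}}N-\frac{w_p}2(u,S_pu)\Big|\le C2^{-p}\|u\|^2\le C2^{-p}/\de .
\end{equation}

We now compare $S_p$ with $\Pi_p$. Comparisons of this kind are standard in
harmonic analysis, see for example \cite{JKRW}. Define
\[
[g]_p=\sum_{j\ge0}2^{-|p-j|/4}\|D_jg\| .
\]
By the Schwarz inequality $[g]_p^2\le C\sum_j2^{-|p-j|/4}\|D_jg\|^2$.

\begin{lemma}\label{HAAR}
In both boxes, for fields that are constant on $0$-cubes,
\[
|(g,(S_p-\Pi_p)\tilde g)|\le C[g]_p[\tilde g]_p .
\]
\end{lemma}

\begin{proof}
The operator $R_p=S_p-\Pi_p$ is symmetric and annihilates constants. We claim
that $R_pD_j$ has norm at most $C2^{-|p-j|/2}$.

If $j<p$, then $\Pi_pD_j=0$, and $D_jg$ has zero mean on cells of diameter at
most $C\ell_j$. We may subtract from the kernel of $S_p$ its mean on each cell.
What remains is bounded by $C2^{j-p}\ell_p^{-3}\mathbf 1\{|x-y|\le C\ell_p\}$,
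whose integral is $C2^{j-p}$.

If $j\ge p$, then $\Pi_pD_j=D_j$. Any field $g$ that is constant on $j$-cubes
satisfies
\begin{equation}\label{SHIFT}
\|g(\cdot+z)-g\|^2\le C\,(|z|/\ell_j)\,\|g\|^2 ,
\end{equation}
and the claim follows by averaging over $z$ with weight $v_p/w_p$.

Finally we apply the claim to each side of $(D_ig,R_pD_j\tilde g)$, take the
geometric mean of the two bounds, and sum over $i$ and $j$.
\end{proof}

\subsection{Separation on finite scales}

We first show that mean field theory is right on the scales $p$ of order
$1/\de$. Put $p_0=\lceil\de^{-1/2}\rceil$, and let $\pi_p$ be the probability
weights on $p\ge2p_0$ proportional to $w_p$. We have
$\de\sum_{p\ge2p_0}w_p\to4\pi$. By Lemma \ref{AP},
\[
\sum_{p\ge2p_0}[u]_p^2\le C\|u_{p_0}\|^2+C2^{-p_0/4}\|u\|^2\le C\de^{-1/2}.
\]
We drop the nonnegative terms $H_p$ with $p<2p_0$ and use (\ref{DISC}) and
Lemma \ref{HAAR}. This gives
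\begin{equation}\label{ELOW}
\de\av H/N\ge(2\pi-o(1))\sum_p\pi_pP_p-o(1).
\end{equation}
The entries of $J$ are positive and $u_p\ge0$, so $P_p\ge c\|u_p\|^2$.
Therefore $\sum_p\pi_p\|u_p\|^2\le C$.

For the entropy we use $k^ke^{-k}\le k!$. It shows that, for $p=2p_0$, each
value of the field $u_p$ contributes at most $1$ to
$(N/2)!^{-2}\int\exp(N\ov{h(u_p)})$. Jensen's inequality and (\ref{COUNT}) then
give
\[
F(0)\ge\av H+TN\av{\,\ov{h(u_p)}\,}-CTN2^{-2p_0}.
\]
By convexity of $h$ this holds for all $p\ge2p_0$. Since
$|h(\rho)|\le C(1+|\rho|^2)$, we may replace $\de T$ by $\tau$ and $J$ by
$J^0$. Thus
\begin{equation}\label{FLOW}
\de F(0)/N\ge\sum_p\pi_p\av{\,\ov{\phi_\tau(u_p)}\,}-o(1).
\end{equation}

For an upper bound, divide the box into two slabs of volume fractions $\theta$
and $1-\theta$. Assign the particles to them so that their densities tend to
$\rho^+$ and $\rho^-$. Place the particles one at a time, each uniformly on the
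part of its slab at distance at least $r_0=\de^{1/10}$ from the previous ones.
Every conditional density is at most $1+Cr_0^3$ times the uniform density on the
slab. This bounds both the entropy and the pair distributions of the trial
measure. Since $\de\int_{|x|>r_0}v=4\pi r_0^{-\de}\to4\pi$, the Gibbs
variational principle gives
\begin{equation}\label{FUP}
\de F(0)/N\le\theta\phi_\tau(\rho^+)+(1-\theta)\phi_\tau(\rho^-)+o(1).
\end{equation}

Let $\tilde\phi\ge0$ be $\phi_\tau$ minus the plane of Lemma \ref{MF}. Since
$\ov{u_p}=\rho^0$, the bounds (\ref{FLOW}) and (\ref{FUP}) give
$\sum_p\pi_p\av{\ov{\tilde\phi(u_p)}}=o(1)$. The function $\tilde\phi$ vanishes
only at $\rho^\pm$ and grows quadratically. So for every $\eta>0$ there is a
$C_\eta$ with $\mathrm{dist}(\rho,\{\rho^\pm\})^2\le\eta+C_\eta\tilde\phi(\rho)$.
Writing $d_p=\|\mathrm{dist}(u_p,\{\rho^\pm\})\|$, we obtain
\[
\sum_p\pi_pd_p^2=o(1).
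\]

The interval $[1/\de,2/\de]$ has weight at least $c$, so it contains a level
$p_1$ with $d_{p_1}=o(1)$. In other words
\begin{equation}\label{CHI}
u_{p_1}=\rho^-+e\chi+r,\qquad \chi(x)\in\{0,1\},\qquad\|r\|=o(1).
\end{equation}
Taking the mean over the box gives $\|\ov\chi-\theta\|=o(1)$. The same
decomposition at any level $p$ shows that $|P_p-P_*|\le C(d_p+d_p^2+\de)$, where
\[
P_*=\theta\,\rho^+\cdot J^0\rho^++(1-\theta)\,\rho^-\cdot J^0\rho^- .
\]

The quantity that we shall follow from scale to scale is the weighted mean of
$P_p$ over the larger scales:
\begin{equation}
G_k=\frac1{\Omega_k}\sum_{k<p\le K}w_pP_p,\qquad \Omega_k=\sum_{k<p\le K}w_p .
\end{equation}
The interval $(p_1,K]$ also has weight at least $c$. Hence
\begin{equation}\label{START}
G_{p_1}=P_*+o(1).
\end{equation}
Finally, for $p\ge p_1$ we have $P_{p_1}-P_p=(u_{p_1}-u_p,u_{p_1}-u_p)$. So
(\ref{CHI}) gives, uniformly in $p\ge p_1$,
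\begin{equation}\label{PP}
P_p=P_*+\kappa\,\|\chi-\Pi_p\chi\|^2+o(1).
\end{equation}
Thus $P_p-P_*$ measures how much the two phases are mixed inside the $p$-cubes.

\subsection{The rearrangement of the blocks}

Fix $k$ with $1/\de\le k\le K$. Let $\Lambda'$ be $\Lambda_0$ or
$\Lambda_\eps$, and let $F'$ be its free energy. A \emph{rearrangement} is a
bijection from the $k$-cubes of $\Lambda_0$ to those of $\Lambda'$, chosen as a
function of the field $u_k$. It carries a field $g$ to a field $g'$ by
translating each cube. Define
\[
\cE(g)=\sum_{p\in\mathbb Z}w_p\,(g,(1-S_p)g),
\]
\[
\alpha_k=\sum_{j<k}2^{-(k-j)/8}\|D_ju\|,\qquad
\gamma_k=\sum_{j\ge k}2^{-(j-k)/8}\big(\|D_ju\|+\|D_ju'\|\big).
\]

\begin{lemma}\label{MOVE}
For every rearrangement,
\[
\frac{F'-F(0)}N\le\frac{\cE(u_k)-\cE(u_k')}2
+Cw_k\,\alpha_k(\alpha_k+\gamma_k)+\frac C\de\,2^{-k/2}.
\]
\end{lemma}

The main error is quadratic in the density fluctuations on scales near $k$.
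This is what will allow us to sum over $k$.

\begin{proof}
\emph{Step 1: the entropy.} For a given bijection, translate the particles with
their cubes. Then contract the contents of each cube towards its centre by the
factor $1-1/\ell_k$. This map $\Phi$ is injective and has Jacobian
$(1-1/\ell_k)^{3N}$. Hence
\[
\av{e^{\beta(H-H'\circ\Phi)}}\le e^{CN/\ell_k}\,Z'/Z ,
\]
where $H'$ and $Z'$ refer to $\Lambda'$. We sum this over the bijections that
occur, whose number is bounded by (\ref{COUNT}), and apply Jensen's inequality.
With $\Phi$ now depending on the configuration, we get
\[
F'-F(0)\le\av{H'\circ\Phi-H}+CTN/\ell_k .
\]

\emph{Step 2: short distances.} Let $v^<=\sum_{p<k/2}v_p$. For two particles in
the same $k$-cube, the contraction increases $v^<$ by at most $Cv/\ell_k$. The
total cost is at most $C\av H/\ell_k$.

After the contraction, particles in different cubes of the periodic tiling are
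at distance at least $1$. Only the terms $p\ge0$ contribute for such pairs. Let
$X_p$ be the union of the $p$-cubes that touch the boundary of a $k$-cube. It
has volume fraction at most $6\cdot2^{p-k}$. If such a pair interacts through
$v_p$, both particles come from $X_p$. By translation invariance of the Gibbs
measure, the mean cost per particle is at most
$C\|u\mathbf 1_{X_p}\|^2\le C2^{p-k}/\de$. The sum over $p<k/2$ is at most
$C2^{-k/2}/\de$. The interactions between different cubes in the old
configuration are nonnegative and may be dropped.

For $p\ge k/2$ we use (\ref{DISC}). It also holds for the new configuration with
$u'$ in place of $u$, because the contraction moves each particle by less than
$1$. Put $\Delta_p(g)=(g',S_pg')-(g,S_pg)$. We have shown that
\begin{equation}\label{STEP2}
\frac{F'-F(0)}N\le\frac12\sum_{p\ge k/2}w_p\Delta_p(u)+\frac C\de\,2^{-k/2}.
\end{equation}

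\emph{Step 3: the structure inside the cubes.} Let $y=u-u_k$. Then
\[
\Delta_p(u)-\Delta_p(u_k)=\Delta_p(y)+2(y',S_pu_k')-2(y,S_pu_k).
\]
Both $y$ and $y'$ have only components $D_j$ with $j<k$, and their norms are
$\|D_ju\|$. We have $(y,\Pi_pu_k)=0$, and the same for the primed fields. For
$i<k\le j$ we also have $|p-i|+|p-j|\ge\frac12(j-i)+\frac12|p-k|$. By Lemma
\ref{HAAR} the two mixed terms are therefore at most
$C2^{-|p-k|/8}\alpha_k\gamma_k$ in absolute value.

For $p\ge k$ we have $\Pi_py=\Pi_py'=0$, and the same lemma gives
$|\Delta_p(y)|\le C2^{-(p-k)/2}\alpha_k^2$.

For $0\le p<k$, the pairs of points in the same $k$-cube cancel from
$\Delta_p(y)$. Hence $\Delta_p(y)=\Delta_p(y\mathbf 1_{X_p})$. We claim that
\begin{equation}\label{LAYER}
\|\mathbf 1_{X_p}D_ju\|^2\le C2^{p-k}a_j\qquad(j<k).
\end{equation}
For $j<p$ this is translation invariance. For $j\ge p$ the field $D_ju$ is
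constant on $j$-cubes, and $X_p$ fills a fraction at most $6\cdot2^{p-j}$ of
each of them. Moreover $X_p\subset X_{j+1}$, and translation invariance gives
$\|\mathbf 1_{X_{j+1}}D_ju\|^2\le C2^{j-k}a_j$. This proves (\ref{LAYER}).

Multiplication by $\mathbf 1_{X_p}$ commutes with $\Pi_p$, with $D_j$ for $j<p$,
and with the rearrangement. So Lemma \ref{HAAR} and (\ref{LAYER}) give
\[
|\Delta_p(y)|\le C2^{p-k}\Big(\sum_{j<p}2^{-(p-j)/4}\sqrt{a_j}
+\sum_{p\le j<k}\sqrt{a_j}\Big)^2\le C2^{-3(k-p)/4}\alpha_k^2 .
\]
Since $w_p=w_k2^{\de(k-p)}$, all these bounds can be summed over $p$. Replacing
$u$ by $u_k$ in (\ref{STEP2}) thus costs at most
$Cw_k\alpha_k(\alpha_k+\gamma_k)$.

Finally, (\ref{SHIFT}) gives $|(g,(1-S_p)g)|\le C2^{p-k}\|g\|^2$ for $g=u_k$ and
$g=u_k'$. As $(u_k',u_k')=(u_k,u_k)$, the terms $p<k/2$ can be restored at a
cost $C2^{-k/2}/\de$. The complete sum $\sum_pw_p\Delta_p(u_k)$ equals
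$\cE(u_k)-\cE(u_k')$.
\end{proof}

We shall choose the rearrangement so that similar cubes end up close together.

\begin{lemma}\label{SORT}
There is a rearrangement of $\Lambda_0$ into itself such that
\[
\|u_k'-\Pi_pu_k'\|^2\le C2^{-(K-p)/3}\qquad(k\le p\le K).
\]
\end{lemma}

\begin{proof}
Map the values of $u_k$ into $[0,1)^2$ by applying $s\mapsto s/(1+s)$ to each
component. Order the points of this square by interlacing binary digits, so that
every dyadic square is an interval of the order. Order the positions of the
$k$-cubes so that every $p$-cube is an interval. Now sort the cubes by their
values.

Put $t=K-p$. There are $4^t$ dyadic squares of side $2^{-t}$, and there are at
least $8^t$ $p$-cubes. Hence at most a fraction $2^{-t}$ of the $p$-cubes
receive values from more than one square. Truncate both components of $u_k'$ at
the height $Y=2^{t/3}$. By Lemma \ref{AP} the error has squared norm at most
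$C/Y$. On each of the remaining $p$-cubes the truncated field oscillates by at
most $CY^22^{-t}$. The quantity to be estimated is therefore at most
$C(Y^{-1}+Y^22^{-t}+Y^44^{-t})\le C2^{-t/3}$.
\end{proof}

\subsection{Separation on the scale of the box}

We apply Lemma \ref{MOVE} to the rearrangement of Lemma \ref{SORT}, for
$p_1<k<K$. Here $F'=F(0)$, and $\|D_ju'\|^2\le C2^{-(K-j)/3}$ for $k\le j\le K$.

By Lemma \ref{HAAR}, replacing $S_p$ by $\Pi_p$ in $\cE(u_k)-\cE(u_k')$ costs at
most
\[
C\sum_pw_p\big([u_k]_p^2+[u_k']_p^2\big)\le C\sum_{j\ge k}w_ja_j+Cw_K .
\]
The same expression bounds $w_k\gamma_k^2$. After the replacement only the terms
$k<p\le K$ survive. For these, Lemma \ref{SORT} gives
$(u_k',\Pi_pu_k')=P_k+O(2^{-(K-p)/3})$, while $(u_k,\Pi_pu_k)=P_p$. We arrive at
\begin{equation}\label{KEY}
\Omega_k(G_k-P_k)=\sum_{k<p\le K}w_p(P_p-P_k)\le Cw_kE_k ,
\end{equation}
where
\[
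E_k=2^{-\de(K-k)}+\sum_{j\ge k}2^{-\de(j-k)}a_j
+\sum_{j<k}2^{-(k-j)/8}a_j+\de^{-1}2^{-k/4}.
\]
Lemma \ref{AP} gives $\sum_ja_j\le C/\de$ and $\sum_{j\ge1/(2\de)}a_j\le C$.
Consequently
\begin{equation}\label{EK}
E_k\le C,\qquad \sum_{p_1<k<K}E_k\le C/\de ,
\end{equation}
uniformly in the number $K$ of scales.

From the definition of $G_k$ and from (\ref{KEY}),
\[
G_k-G_{k-1}=\frac{w_k}{\Omega_{k-1}}(G_k-P_k)
\le C\Big(\frac{w_k}{\Omega_k}\Big)^2E_k
\le C\Big(\de^2+\frac1{(K-k)^2}\Big)E_k .
\]
In the last step we used $\Omega_k/w_k\ge c\min(K-k,1/\de)$. We sum over
$p_1<k\le K-m$ and use (\ref{START}) and (\ref{EK}):
\[
G_{K-m}\le P_*+C/m+o(1).
\]
The norm $\|\chi-\Pi_p\chi\|$ increases with $p$. So (\ref{PP}) gives our main
estimate,
\begin{equation}\label{MAIN}
\|\chi-\Pi_{K-m}\chi\|^2\le C/m+o(1).
\end{equation}
The side of a $(K-m)$-cube is a fixed fraction of the side of the box. Equation
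(\ref{MAIN}) says that most of these macroscopic cubes are almost filled by a
single phase. From now on $k=K-m$.

\subsection{The free energy}

Dropping the repulsion between different $k$-cubes, we see that a given field
$u_k$ has probability at most $Z^{-1}\exp(-\beta N\ov{f_{\ell_k}(u_k)})$.
Jensen's inequality and (\ref{COUNT}) give
\[
\av{\,\ov{f_{\ell_k}(u_k)}\,}\le F(0)/N+CT/\ell_k .
\]
Let $\mathsf P$ be a limit point, for $N\to\infty$, of the law of $u_k(x)$ at a
random point $x$. The second moments are bounded, so $\mathsf P$ has mean
$\rho^0$. Since $f_\ell\ge Th\ge-2T$, we also have
$\int f\,d\mathsf P\le f(T,\rho^0)$. By (\ref{CHI}) and (\ref{MAIN}),
\[
\int\mathrm{dist}(\rho,\{\rho^\pm\})^2\,d\mathsf P\le C/m+o(1).
\]

Condition $\mathsf P$ on being closer to $\rho^+$ or to $\rho^-$. Let
$\tilde\theta$ and $1-\tilde\theta$ be the two probabilities, and let
$\tilde\rho^\pm$ be the two means. They differ from $\theta$, $1-\theta$ and
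$\rho^\pm$ by at most $Cm^{-1/2}+o(1)$. Convexity gives
\[
\tilde\theta f(T,\tilde\rho^+)+(1-\tilde\theta)f(T,\tilde\rho^-)\le f(T,\rho^0),
\qquad \rho^0=\tilde\theta\tilde\rho^++(1-\tilde\theta)\tilde\rho^- .
\]
A convex function with this property is affine between $\tilde\rho^-$ and
$\tilde\rho^+$. Taking $m$ large, we obtain (B1).

To prove (C), take $0<\tau'<\tau_1$ and suppose that $f$ is analytic at
$(T,\rho^0)$ for every $T>\tau'/\de$. Then the determinant of the Hessian of $f$
in $\rho$, evaluated at $\rho^0$, is analytic in $T$ on this half line. By (B1)
it vanishes for $\tau'/\de<T\le\tau_1/\de$. By (A) it is positive for $T>T_+$.
This is a contradiction. The set of singular temperatures is closed and $\tau'$
is arbitrary, so (C) follows.

\subsection{The addition of a steep core}

Statements (B1), (B2) and (C) also hold for the potential of \cite{P} with an
arbitrarily weak repulsive tail,
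\[
\Big(\frac{\si_a+\si_b}r\Big)^{12}+\lambda\Big(\frac{\si_a+\si_b}r\Big)^{n}.
\]
Here $\lambda>0$ is fixed, $\de_0$ depends on it, and $T/\lambda$ takes the
place of $T$. Indeed, after division by $\lambda$ we have added to $H$ a fixed
positive multiple of the $r^{-12}$ interaction. It enters the argument in four
places.
\begin{itemize}
\item It is dropped in the lower bounds, and it adds $O(1)$ to the mean of $U_i$
in Lemma \ref{AP}.
\item It adds at most $C\de r_0^{-9}=o(1)$ to (\ref{FUP}).
\item In Step 2 of Lemma \ref{MOVE} it costs $C\av H/\ell_k$ inside the cubes.
Between different cubes it costs at most
$CN\sum_{p\ge0}\ell_p^{-9}\min(1,2^{p-k})\|u\|^2\le CN2^{-k}/\de$.
\item The virial series still converges at high temperature.
\end{itemize}

\section{The order parameters}
\subsection{The overlap}

For a wave vector $q$ of the cubic box let
$\hat\nu_q=N^{-1}\sum_je^{-iq\cdot x_j}$. By translation invariance and the
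independence of the two copies,
\begin{equation}\label{VARQ}
\mathrm{Var}\,Q=\sum_{q\ne0}\hat b(q)^2\,\av{|\hat\nu_q|^2}^2 .
\end{equation}
Since $e_1+e_2\ne0$, equations (\ref{CHI}) and (\ref{MAIN}) give, for large $m$,
\[
\|\nu_k-1\|\ge c-o(1),\qquad\|\nu_{p_1}-\nu_k\|^2\le C/m+o(1).
\]
After rescaling by $L$, the functions that are constant on $k$-cubes form a
finite dimensional space which does not depend on $N$ or $\de$. So there is a
$C_m$ such that the modes $0<|q|\le C_m/L$ carry at least half of the norm of
$\nu_k-1$. If $m$ is large, the projection of $\nu_{p_1}$ on these modes has
norm at least $c-o(1)$.

On these finitely many modes the Fourier coefficient of $\nu_{p_1}$ differs from
$\hat\nu_q$ by $O(|q|\ell_{p_1})$, which vanishes as $N\to\infty$. Also
$\hat b(q)\to\int b>0$. Thus (\ref{VARQ}) stays bounded away from zero, which is
(B2).

\subsection{The fluctuations of the stress}

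Let $\rho^-+e\,s(x)$, with $0\le s\le1$, be the point of the segment
$[\rho^-,\rho^+]$ nearest to $u_k(x)$. By (\ref{CHI}),
\begin{equation}\label{SS}
\|u_k-\rho^--es\|=o(1),\qquad\|s-\Pi_k\chi\|=o(1).
\end{equation}
Order the $k$-cubes of the elongated box $\Lambda_\eps$ lexicographically, with
the long direction as the leading coordinate. Fill them with the cubes of
$\Lambda_0$ in decreasing order of $s$. We apply Lemma \ref{MOVE} to this
rearrangement.

We have $w_k\le C(1+o(1))L^{-\de}$ and $\gamma_k\le C$. By (\ref{MAIN}),
\[
\alpha_k^2\le C\|u_{p_1}-u_k\|^2+o(1)\le C/m+o(1).
\]
The errors in the lemma are therefore at most $L^{-\de}(Cm^{-1/2}+o(1))$.

The main term is computed in Fourier space:
\[
\cE(g)=c_\de\Big\langle\sum_{q\ne0}|q|^\de\,\hat g_q^*\cdot J\hat g_q\Big\rangle,
\qquad c_\de=\int\frac{1-\cos z_1}{|z|^n}\,dz,\qquad \de c_\de\to4\pi .
\]
By Parseval's identity we may subtract the constant $(2\pi/L)^\de$ from
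$|q|^\de$ in the difference $\cE(u_k)-\cE(u_k')$. The resulting multiplier,
times $c_\de L^\de$, tends to $4\pi\log(L|q|/2\pi)$ and is bounded in absolute
value by $C(L|q|)^{1/2}$. Step functions belong to the Sobolev space $H^{1/4}$,
so the quadratic forms converge on the finite dimensional spaces of functions
constant on $k$-cubes. With (\ref{SS}) this gives
\[
L^\de\big[\cE(u_k)-\cE(u_k')\big]=4\pi\kappa\,\av{\Gamma(s')-\Gamma(s)}+o(1),
\]
where
\[
\Gamma(g)=\sum_{q\ne0}\log\frac{L|q|}{2\pi}\;|\hat g_q|^2 .
\]
In the cubic box $|q|\ge2\pi/L$, so $\Gamma(s)\ge0$.

We now compare $s'$ with the indicator $I$ of the slab
$0<x_1<\theta e^{2\eps}L$. By (\ref{SS}) and (\ref{MAIN}),
\[
\av{\,\ov{s(1-s)}\,}\le C/m+o(1),\qquad\|\ov s-\theta\|=o(1).
\]
The set $\{s'>1/2\}$ is a slab, up to one layer of cubes. Hence
$\|s'-I\|^2\le C/m+o(1)$.

Both $s'$ and $I$ take values in $[0,1]$ and are monotone along every coordinate
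line of the box. So a translation by $z$ changes either of them by at most
$C|z|/L$ in mean square. This implies $\sum_q(L|q|)^{1/2}|\hat g_q|^2\le C$ for
$g=s'$ and $g=I$, uniformly in $m$. The Schwarz inequality then gives
$\av{|\Gamma(s')-\Gamma(I)|}\le C\|s'-I\|$.

The Fourier coefficients of $I$ are explicit:
\[
\Gamma(I)=\frac2{\pi^2}\sum_{j\ge1}\frac{\sin^2(\pi j\theta)}{j^2}\log j
-2\eps\,\theta(1-\theta).
\]
This number is negative by (\ref{EPS}). Collecting the terms, we find
\begin{equation}\label{SHAPE}
\frac{F(\eps)-F(0)}{L^{3-\de}}\le2\pi\kappa\,\Gamma(I)+Cm^{-1/2}+o(1).
\end{equation}

We take $m$ large and then $(\de,\de T)$ close to $(0,\tau)$, so that the right
side is negative. By (\ref{DF}) and the Schwarz inequality,
\[
\int_0^\eps\av{A^2}_{\eps'}\,d\eps'\ge cL^{6-2\de}
\]
for large $N$. Lemma \ref{AP} gives $W_N\ge c\beta\av{A^2}/N$ in each of these
boxes. Therefore $\mathcal W_N\ge c\beta\eps_0^{-1}N^{1-2\de/3}$, which is (B3).

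For the ratio $1.2$ and $\tau=0$ one finds $\theta=1/(1+1.2^{3/2})\approx0.432$,
and $e^\eps=3/2$ satisfies (\ref{EPS}). So for small $\tau_1$ one may take
$\eps_0=\log(3/2)$.

\section{Conclusions}

The equimolar soft sphere mixture has a thermodynamic transition for every ratio
of the radii other than one, provided that the exponent is close enough to
three. The transition temperature is of order $1/(n-3)$. At high temperature the
sum rule for the stress holds. At low temperature it fails, and the overlap of
two copies fluctuates in the infinite volume limit.

The result has three limitations.
\begin{itemize}
\item We have not estimated $\de_0$. The proof relies on the slow decay of the
potential, and the pure $n=12$ model remains open.
\item The statement $q_A=1$ involves an average over a finite range of shapes.
We have not determined the limit of $W_N$ at low temperature in the exactly
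cubic box.
\item The transition is a phase separation. We have not proved the existence of
an ideal glass, and we say nothing about aging.
\end{itemize}

The last point bears on the reading of simulations. The stress found in section
4.2 is the stress of an interface \cite{KB}. So in this family of models a
nonzero $q_A$ and a fluctuating overlap, even in true equilibrium, can have an
origin other than glassy order. They should be measured together with the
fluctuations of the composition.

\section*{Appendix: the high temperature phase}

Here we prove (A). Any $n>3$ is allowed, and constants may depend on $n$, $T$
and a bound on $|\eps|$. Put
\[
g_*(x)=\min(2,\,2\beta J_{22}v(x)),\qquad
\eta=\int g_*=\frac{8\pi n}{3\de}(\beta J_{22})^{3/n}.
\]
We choose $T_+$ so that $\eta$ is below a small absolute constant for $T>T_+$.
Since $\de^{-\de}\to1$, we may take $T_+=O(1/\de)$.

For a nonnegative potential the Mayer and virial series of the mixture converge
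when $\eta|\rho|$ is small \cite{R69,JTTU}, also for slightly complex $\beta$.
Hence $f$ is analytic near $(T,\rho^0)$. The Hessian of $\beta f$ in $\rho$ at
$\rho^0$ is twice the identity plus $O(\eta)$, so it is positive definite.

For the stress we use the canonical cluster expansion of \cite{PT}. Let
\[
v_z(x)=\big(e^{4z}x_1^2+e^{-2z}(x_2^2+x_3^2)\big)^{-n/2},\qquad
\tilde v=\partial_z^2v_z|_{z=0}-\tfrac45n(n-3)\,v .
\]
With $c_1=x_1/|x|$ one has
$\partial_z^2v_z|_{z=0}=[n(n+2)(3c_1^2-1)^2-2n(3c_1^2+1)]\,v$. So $\tilde v$ has
zero mean on every sphere centred at the origin.

Let $Z(z,t)$ be the partition function in $\Lambda_\eps$ with $v$ replaced by
$v_z+t\tilde v$, where $z$ and $t$ lie in a small complex disc. The Mayer
functions $g=\exp(-\beta J_{ab}(v_z+t\tilde v))-1$ satisfy $|1+g|\le1$ and
$|g|\le g_*$. The periodic Mayer function is
$g^\Lambda(x)=\prod_\xi(1+g(x+\xi))-1$. By telescoping the product,
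$|g^\Lambda|\le\sum_\xi g_*(x+\xi)$ and
\begin{align}
\Big|g^\Lambda(x)-\sum_\xi g(x+\xi)\Big|
&\le\sum_{\xi\ne\xi'}g_*(x+\xi)\,g_*(x+\xi'),\label{G1}\\
|g^\Lambda(x)-g(x)|&\le\sum_{\xi\ne0}g_*(x+\xi).\label{G2}
\end{align}
In a sum of $j$ vectors equal to $\xi$, one has length at least $|\xi|/j$. The
convolution powers of $g_*$ therefore satisfy
\begin{equation}\label{CONV}
\sum_{\xi\ne0}g_*^{*j}(\xi)\le Cj^{n+1}\eta^{j-1}L^{-n}.
\end{equation}

For a set $S$ of $s\ge2$ particles let $I_\Lambda(S)$ be the sum of the
connected Mayer graphs on $S$, integrated over the box with one particle fixed.
Let $I_\infty(S)$ be the same quantity in $\mathbb R^3$. Penrose's identity
\cite{PEN} writes the sum over connected graphs as a sum over the $s^{s-2}$
spanning trees. Each tree carries a factor $g$ on its edges and a factor $1+g$
on a set of further edges that depends only on the tree. So both integrals are
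at most $s^{s-2}\eta^{s-1}$ in modulus.

To compare them, replace $g^\Lambda$ on the edges of the tree by means of
(\ref{G1}), one edge at a time. Then unfold the integrals to $\mathbb R^3$, and
replace the other factors by means of (\ref{G2}). Each error term contains one
cycle that winds around the box, and is bounded by (\ref{CONV}). Thus
\[
|I_\Lambda(S)-I_\infty(S)|\le Cs^{n+3}s^{s-2}\eta^{s-1}L^{-n}.
\]

The interaction of the particles with their own images contributes $O(L^{-\de})$
to $\log Z$. Apart from this and from the ideal gas factor, $Z(z,t)$ is the
partition function $\Xi$ of a gas of disjoint sets $S$ with weights
$\zeta(S)=N^{1-s}I_\Lambda(S)$. The theorem of Koteck\'y and Preiss \cite{KP}
applies if $\sum_{S\ni i}|\zeta(S)|e^{|S|}\le1$ for each $i$. It states that
$\log\Xi$ is then analytic in the weights, and it gives
$|\partial\log\Xi/\partial\zeta(S)|\le e^{|S|}$. For small $\eta$ the condition
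holds along the linear interpolation between $I_\Lambda$ and $I_\infty$. Hence
\[
\log Z(z,t)=\Psi_N(z,t)+O(NL^{-n}),\qquad NL^{-n}=L^{-\de},
\]
uniformly on the disc, where $\Psi_N$ is built from the integrals $I_\infty$.

For $t=0$ and real $z$, a volume preserving change of variables shows that
$I_\infty$ does not depend on $z$. So $\Psi_N(z,0)$ is constant. Also
$\partial_t\Psi_N(0,0)=0$, by rotation invariance and because $\tilde v$ has
zero spherical means. Let $\tilde H$ be $H$ with $\tilde v$ in place of $v$.
Cauchy's estimates for $\partial_z$, $\partial_t$ and $\partial_z^2$ show that
\[
\av A,\qquad\av{\tilde H},\qquad
\beta n^2\,\mathrm{Var}A-\tfrac45n(n-3)\av H-\av{\tilde H}
\]
are all $O(L^{-\de})$. At density one $H\ge cN$. Therefore $W_N(\eps)\to1$,
uniformly for bounded $\eps$.

\end{document}
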